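# Satisfaction classes can contain every propositional tautology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cieśliński asked whether compositional truth remains conservative over Peano arithmetic when all propositional tautologies are required to be true. A recent preprint answers no for the term-based truth theory CT⁻. We prove that the answer is yes for satisfaction classes, for truth with domain constants, and for relational arithmetic, even with internal induction added. In particular, every countable recursively saturated model of PA has a full satisfaction class containing all its tautologies. For term-based truth without a regularity axiom, the answer depends on the choice of numerals.

## 1. Introduction

Tarski's compositional axioms, without induction for the truth predicate, are conservative over PA [KKL, EV]. *Propositional soundness* (PS) is the further axiom that every propositional tautology, standard or not, is true. Cieśliński asked whether PS is also conservative (see [W1, W2]). The best previous results known to me are these.

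- Closure of truth under propositional deduction is not conservative [C, WŁ]. Neither is disjunctive correctness [EP].
- The truth of the particular tautologies $\varphi_i\to\bigvee_{j\le c}\varphi_j$ is conservative [CŁW]. The proof makes every disjunction of nonstandard length true. Abdul-Quader and Łełyk [AŁ] showed that a countable nonstandard model admits this exactly when it is arithmetically saturated.
- PS together with correctness for quantifier-free sentences is not conservative [W1].
- The December 2026 preprint [N] establishes that CT⁻ + PS is not conservative.

In CT⁻, quantifiers are instantiated by arithmetical terms. The other standard formulations use assignments or domain constants, and the choice is usually regarded as a technicality. We settle the problem for these formulations and obtain the opposite answer.

### Definitions and results

Let $L=\{0,1,+,\times\}$, with logical symbols $=,\neg,\vee,\exists$. Let $L^+$ add a constant $c_a$, of value $a$, for every number $a$. A formula is *prime* if it is atomic or begins with $\exists$. The *components* of a formula are its maximal prime subformula occurrences. A *tautology* of $M\models\mathrm{PA}$ is a formula that, according to $M$, is true under every valuation of the primes occurring as its components.

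A *truth class* on $M$ is a set $T$ of $L^+$-sentences of $M$ satisfying Tarski's clauses:

- a closed equation is in $T$ iff its sides have equal values;
- $T$ commutes with $\neg$ and $\vee$;
- $\exists x\,\varphi\in T$ iff $\varphi(c_a)\in T$ for some $a\in M$.

It satisfies *internal induction* (INT) if each set $\{a:\varphi(c_a)\in T\}$ satisfies the induction axiom.

A truth class gives a full satisfaction class: let $S(\varphi,\alpha)$ hold iff substituting $c_{\alpha(x)}$ for each free variable $x$ of $\varphi$ gives a member of $T$. Then $(M,S)$ satisfies the compositional satisfaction theory CS⁻ of [AŁ]. For $S$, PS says that every assignment satisfies every tautology. INT is induction for the sets $\{a:S(\varphi,\alpha[x:=a])\}$. Both properties pass from $T$ to $S$.

**Theorem A.** *Every model of PA has an elementary extension with a truth class satisfying PS and INT. Hence CS⁻ + PS + INT is conservative over PA.*

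By resplendence [K, Ch. 15] and Lachlan's theorem [L], a countable nonstandard model therefore carries such a class iff it is recursively saturated. The proof applies unchanged to relational arithmetic, where it gives extensional satisfaction classes in the sense of [EV].

In Section 2 we define *null* sentences: those with infinitesimal probability under certain random valuations. Negations of tautologies are null, and our truth classes contain no null sentence.

**Theorem B.** *A countable nonstandard model of PA has a truth class containing no null sentence iff it is arithmetically saturated.*

A *numeral system* is a PA-definable map $\nu$ such that, provably, $\nu(a)$ is a closed $L$-term of value $a$. Let CT⁻[ν] be PA plus Tarski's clauses for $L$-sentences, with $\nu(a)$ in place of $c_a$. We do not include the regularity axiom, which allows terms of equal value to be interchanged. Write $\underline a$ for the unary numeral $0+1+\dots+1$, bracketed to the left.

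**Theorem C.**

1. *Suppose that, provably, no $\nu(a)$ is a proper subterm of any $\nu(b)$; for example, $\nu(a)=\underline a+0$. Then CT⁻[ν] + PS + INT is conservative over PA.*
2. *If $\nu(a)=\underline a$, then CT⁻[ν] + PS proves Con(PA).*

Theorems A, B and C(1) are the new results. I have not seen the full proof in [N] and claim no priority for C(2). Its proof is included to show that changing the numerals alone changes the answer.

### Method

Our construction resembles the idea developed in [AŁ] from [CŁW]: make a satisfaction class deliberately trivial beyond the standard cut, at a cost measured by arithmetic saturation (Theorem B adapts the argument of [AŁ] for this cost). Length cannot be the criterion of triviality here, because PS identifies tautologically equivalent sentences. We use probability instead.

The main step, Lemma 3, says that prime sentences appearing in an elementary extension are almost independent of everything already decided. They can therefore receive whatever values Tarski's clauses demand, and an Enayat–Visser chain [EV] completes the construction. Sections 2–4 prove Theorem A without INT, and Section 6 adds INT.

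## 2. Random valuations

From now on, *finite* means finite in the metatheory. A *formula of $M$* is an $L^+$-formula in the sense of $M$ with finitely many free variables. It may contain nonstandardly many constants. We write $\theta(\bar a)$ for the *instance* $\theta(c_{a_1},\dots,c_{a_m})$.

*Depth* counts nested connectives and quantifiers, so atomic formulas have depth $0$. A *slot* is an occurrence of some $c_a$ or a free occurrence of a variable. Two formulas have the same *shape* if they differ only in the contents of their slots.

Fix a standard $r\ge2$ and perform the following experiment inside $M$.

1. Give each constant $c_a$ and each variable $x$ an independent uniform colour, $f(a)$ or $f(x)$, in $\{0,\dots,r-1\}$. Let $\varphi^f$ be the sentence obtained by putting $c_j$ in every slot of $\varphi$ whose content has colour $j$.
2. Independently, give each prime sentence an independent uniform truth value. Extend this valuation $v$ by the truth tables.

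Put $[\varphi]=v(\varphi^f)\in\{0,1\}$ and $\mu_r(\varphi)=\mathbb E[\varphi]$. Only $M$-finitely many choices affect a given formula, so $\mu_r$ is a definable function with rational values. The finite probability theory used below is available in PA.

Write $x\approx y$ if $|x-y|<1/n$ for all standard $n>0$. Call $\varphi$ **null** if $\mu_r(\varphi)\approx0$ for every standard $r\ge2$. Nullness is unchanged in elementary extensions. Colouring preserves depth and tautologies, so the negation of a tautology is null.

A set of sentences is **positive** if no finite conjunction of its members is null. It *decides* $\sigma$ if it contains $\sigma$ or $\neg\sigma$.

If $\chi\wedge\sigma$ and $\chi'\wedge\neg\sigma$ are null, so is $\chi\wedge\chi'$. By Zorn's lemma, a positive set can therefore be extended to decide any given collection of sentences while remaining positive. A positive set that decides every sentence commutes with $\neg$ and $\vee$, since a violation would give a conjunction of probability zero.

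Let $\theta$ have free variables $\bar x=x_1,\dots,x_m$. For every random variable $h$ that does not depend on $f(\bar x)$,

$$\mathbb E\big([\theta(\bar a)]\,h\big)=r^m\,\mathbb E\big(\mathbf 1_{f(\bar x)=f(\bar a)}\,[\theta]\,h\big).\tag{1}$$

Indeed, exactly one of the $r^m$ colourings of $\bar x$ matches $f(\bar a)$, and for that colouring $\theta^f=\theta(\bar a)^f$.

**Lemma 1.** *Let $M\preceq N$ and let $\theta(\bar x)$ be a formula of $M$.*

*(a) If $\theta$ is null, so is every instance of $\theta$.*

*(b) If $\bar a$ consists of distinct elements of $N\setminus M$, then $\mu_r(\theta(\bar a))\approx\mu_r(\theta)$.*

*Proof.* By (1), $\mu_r(\theta(\bar a))\le r^m\mu_r(\theta)$, which gives (a).

For a tuple $\bar b$ of distinct elements, put $Z_{\bar b}=r^m\mathbf 1_{f(\bar x)=f(\bar b)}-1$. By (1),

$$\Delta(\bar b):=\mu_r(\theta(\bar b))-\mu_r(\theta)=\mathbb E([\theta]Z_{\bar b}).$$

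We have $\mathbb E Z_{\bar b}^2\le r^m$. Given $f(\bar x)$, the variables $Z_{\bar b}$ for disjoint tuples are independent with mean zero. They are therefore orthogonal, and Bessel's inequality gives $\sum_j\Delta(\bar b_j)^2\le r^m$ for pairwise disjoint $\bar b_j$.

Suppose $|\Delta(\bar a)|>1/n$ with $n$ standard. The tuple $\bar a$ is disjoint from every tuple in $M$. By elementarity, we can successively choose arbitrarily many pairwise disjoint tuples $\bar b_j$ in $M$ with $|\Delta(\bar b_j)|>1/n$. This contradicts the bound. ∎

## 3. Independence of new primes

Fix $M\preceq N$. A sentence of $N$ is **old** if it is $\theta(\bar a)$ for a formula $\theta$ of $M$ and a finite tuple $\bar a$ from $N$. Let $O(M,N)$ be the set of old sentences. It is closed under $\neg$ and $\vee$ and under taking their immediate subsentences. If it contains $\exists x\,\varphi$, it contains $\varphi(a)$ for every $a\in N$.

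For sentences $p,q$ of the same shape, let $D(p,q)$ be the set of $a$ such that $c_a$ occupies, in $p$ or in $q$, a slot where they differ. Call $p$ and $q$ *close* if they have the same shape and $D(p,q)$ is finite. This is an equivalence relation, because $D(p,s)\subseteq D(p,q)\cup D(q,s)$.

Define $t(p,q)$ by replacing the constants of $p$ with variables in exactly those slots where $p$ differs from $q$. The $j$-th distinct constant met in these slots becomes the $j$-th variable not occurring in $q$. Thus $p$ is an instance of $t(p,q)$ by elements of $D(p,q)$.

A finite set $K\subseteq N$ **guards** a sentence $p$ if one of the following holds:

- (G1) $p$ is close to no sentence of $M$;
- (G2) $p$ is close to a sentence $p_0\in M$, with $t(p,p_0)\notin M$ and $D(p,p_0)\subseteq K$.

Every sentence that is not old is guarded by some $K$. Let $\mathbf 1_K$ be the indicator that $f$ is injective on $K$.

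**Lemma 2.** *Let $W(f,q)\ge0$ be definable with parameters from $M$, and depend on $f$ only through the colours of the symbols of a fixed formula of $M$. Suppose $\sum_qW(f,q)\le1$ for every $f$, where $q$ ranges over sentences. If $K$ guards $p$, then*

$$\mathbb E\big(\mathbf 1_K\,W(f,p^f)\big)\approx0.$$

*Proof.* **Case (G1).** We first check that $\Pr(p^f=s^f)\approx0$ for each sentence $s\in M$. The probability is zero if the shapes differ. Otherwise, join two distinct constants whenever they occupy corresponding slots of $p$ and $s$. This graph on $D=D(p,s)$ has no isolated vertices, so it has at most $|D|/2$ connected components. If $p^f=s^f$, then $f$ is constant on each of them. The probability of this is at most $r^{-|D|/2}$, and $|D|$ is nonstandard.

Put $w(s)=\mathbb E\,W(f,s^f)$ and suppose $w(p)>1/n$ with $n$ standard. Successively choose $s_1,\dots,s_{2n}\in M$ with

$$w(s_i)>1/n,\qquad \Pr(s_i^f=s_j^f)<(2n)^{-3}\quad(i\ne j).$$

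At each step, $p$ witnesses in $N$ that a further choice exists, so one exists in $M$.

The sum $\sum_iW(f,s_i^f)$ is always at most $2n$. It is at most $1$ when the $s_i^f$ are distinct, and they fail to be distinct with probability less than $1/(2n)$. Hence $2<\sum_iw(s_i)\le2$, a contradiction.

**Case (G2).** For $s$ of the same shape as $p_0$, put

$$w(s)=\mathbb E\big(\mathbf 1_{D(s,p_0)}W(f,s^f)\big).$$

Suppose $f$ is injective on $D(s,p_0)$. Then $s$ differs from $p_0$ in exactly the slots where $s^f$ differs from $p_0^f$. On these slots, $s$ and $s^f$ have the same pattern of equalities. So $t(s,p_0)$ is determined by $f$, $p_0$ and $s^f$.

Consequently $\sum_iw(s_i)\le1$ whenever the formulas $t(s_i,p_0)$ are distinct. For standard $n$, the set

$$\{t(s,p_0):w(s)>1/n\}$$

thus has fewer than $n$ elements. It is definable over $M$, so it is contained in $M$. Since $t(p,p_0)\notin M$, we get $w(p)\approx0$. Finally, $\mathbf 1_K\le\mathbf 1_{D(p,p_0)}$. ∎

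For finite nonempty $K$, let $\delta_K$ be the conjunction of all $c_a=c_a$ for $a\in K$ and all $\neg\,c_a=c_b$ for distinct $a,b\in K$. This sentence is old, and $[\delta_K]\le\mathbf 1_K$.

Let $B_d$ be the set of sentences all of whose components have depth less than $d$.

**Lemma 3 (independence).** *Let $p_1,\dots,p_k$ be finitely many prime sentences of depth $d$, each guarded by $K$. Suppose the $p_j^f$ are distinct whenever $f$ is injective on $K$. Let $\gamma=\chi\wedge\delta_K\wedge\psi$, where $\chi$ is old and $\psi$ either lies in $B_d$ or is absent. Then, for every choice of signs and every standard $r\geq 2$,*

$$\mu_r\big(\gamma\wedge\pm p_1\wedge\dots\wedge\pm p_k\big)\approx2^{-k}\mu_r(\gamma).$$

*Proof.* Write $\chi\wedge\delta_K=\theta(\bar a)$ with $\theta(x_1,\dots,x_m)\in M$. For a set $A$ of prime sentences, put $\varepsilon_A=\prod_{q\in A}(2v(q)-1)$. These functions of $v$ are orthonormal. For fixed $f$, the Fourier–Walsh expansion and Parseval's identity give

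$$v(\theta^f)=\sum_A\hat\theta_f(A)\,\varepsilon_A,\qquad\sum_A\hat\theta_f(A)^2\le1.$$

Let $\operatorname{top}(A)$ be the set of members of $A$ of greatest depth, and define

$$W(f,q)=\frac1k\sum\big\{\hat\theta_f(A)^2:\ q\in\operatorname{top}(A),\ |\operatorname{top}(A)|\le k\big\}.$$

Each $A$ is counted for at most $k$ sentences $q$, so $W$ satisfies the hypotheses of Lemma 2. Note that $W$ does not depend on $\psi$, $d$ or $\bar a$.

Fix a nonempty $J\subseteq\{1,\dots,k\}$ and some $j\in J$. Put $\eta_J=\prod_{i\in J}(2[p_i]-1)$.

Fix $f$ injective on $K$. Then $\eta_J=\varepsilon_Q$, where $Q=\{p_i^f:i\in J\}$. As a function of $v$, the product $[\psi]\eta_J$ has norm at most $1$. Its expansion involves only sets $A$ with $\operatorname{top}(A)=Q$, because $\psi\in B_d$. By Cauchy–Schwarz,

$$\big(\mathbb E_v([\theta][\psi]\eta_J)\big)^2\le k\,W(f,p_j^f).$$

Now apply (1) with $h=\mathbf 1_K[\psi]\eta_J$, and use Cauchy–Schwarz in $f$. By Lemma 2,

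$$\big(\mathbb E([\gamma]\eta_J)\big)^2\le r^{2m}k\;\mathbb E\big(\mathbf 1_K\,W(f,p_j^f)\big)\approx0.$$

The indicator of $\pm p_1\wedge\dots\wedge\pm p_k$ is $2^{-k}\big(1+\sum_{J\ne\emptyset}\pm\eta_J\big)$. Multiplying by $[\gamma]$ and taking expectations proves the lemma. ∎

## 4. Constructing the truth class

A **stage** is a triple $(N,O,T)$ with $N\models\mathrm{PA}$ such that:

- $O$ is either $O(M,N)$ for some $M\preceq N$, or the set $O_0$ of finite Boolean combinations of sentences $c_a=c_b$;
- $T\subseteq O$ satisfies Tarski's clauses on $O$, with quantifiers ranging over $N$;
- no member of $T$ is null.

In a stage, $T$ is positive, decides $O$, and contains every $\delta_K$.

Every model has an initial stage, with $O=O_0$ and $T$ the true members of $O_0$. To see that a true member is not null, take $r$ larger than its number of constants. With positive standard probability, $f$ separates these constants and $v$ gives the finitely many components their correct values.

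For $\chi\in O_0$ and primes $p_j\notin O_0$, the conclusion of Lemma 3 holds exactly, and no guards are needed. Such primes differ in shape from $c_a=c_b$, so none of the $p_j^f$ is a component of $\gamma^f$. References to Lemma 3 below include this case.

**Lemma 4.** *Let $(N,O,T)$ be a stage, and let $d_1<\dots<d_n$ be finitely many elements of $N$. There is a positive $U\supseteq T$ that decides every sentence of $N$ and satisfies Tarski's clause for every prime sentence of depth $d_1,\dots,d_n$.*

*Proof.* Treat the depths in increasing order. On reaching $d=d_i$, we have a set $Y\subseteq B_d$, initially empty, with $T\cup Y$ positive. Extend $Y$ within $B_d$ so that it decides $B_d$ and $T\cup Y$ stays positive.

For each prime $p\notin O$ of depth $d$, put $p$ or $\neg p$ into a set $Z$ as follows. If $p$ is atomic, use its value in $N$. If $p=\exists x\,\varphi$, choose $p$ iff some $\varphi(a)$ belongs to $Y$. All these instances lie in $B_d$, so they have been decided.

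We claim that $T\cup Y\cup Z$ is positive. A finite conjunction from this set can be written

$$\chi\wedge\psi\wedge\pm p_1\wedge\dots\wedge\pm p_k,$$

where $\chi\in T$, $\psi$ is a conjunction from $Y$, and the $p_j$ are distinct. Choose $K$ guarding all the $p_j$. For each two of them with the same shape, add to $K$ the constants in one slot where they differ. Since $\delta_K\in T$, the sentence $\chi\wedge\delta_K\wedge\psi$ is not null. By Lemma 3, neither is the given conjunction.

Replace $Y$ by $Y\cup Z$ and pass to the next depth. At the end, extend $T\cup Y$ to a positive $U$ deciding every sentence.

The required clauses hold for primes outside $O$ by construction. They hold for primes in $O$ because $U\cap O=T$ and $O$ contains the relevant instances. ∎

**Lemma 5.** *For every stage $(N,O,T)$ there is a stage $(N',O(N,N'),T')$ with $N\preceq N'$ and $T\subseteq T'$.*

*Proof.* Consider the following theory with a new predicate $U$:

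1. the elementary diagram of $N$;
2. $U(\sigma)$ for each $\sigma\in T$;
3. Tarski's clauses for $\neg$ and $\vee$;
4. for each $d\in N$, Tarski's clause for all prime sentences of depth $d$;
5. for each null formula $\theta(\bar x)$ of $N$, the statement that no instance of $\theta$ is in $U$.

By Lemmas 4 and 1(a), every finite part holds in an expansion of $N$. Let $(N',U)$ be a model of the theory, and put $T'=U\cap O(N,N')$.

Every sentence in $O(N,N')$ has its depth in $N$, so Tarski's clauses hold on this set. A member of $T'$ can be written $\theta(\bar a)$, with $\theta\in N$ and $\bar a$ a possibly empty tuple of distinct elements of $N'\setminus N$. By item 5, $\theta$ is not null. By Lemma 1(b), neither is $\theta(\bar a)$. ∎

**Proof of Theorem A without INT.** Start with the initial stage on the given model and iterate Lemma 5, obtaining stages $(N_n,O_n,T_n)$. Every sentence of $N_n$ belongs to $O_{n+1}$. By the negation clause, $T_{n+1}\cap O_n=T_n$.

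Let $N=\bigcup_nN_n$ and $T=\bigcup_nT_n$. The atomic and propositional clauses pass to the union. If $\exists x\,\varphi\in T_n$, it has a witness at that stage. Conversely, suppose $\varphi(a)\in T$, and choose $n$ with $\varphi,a\in N_n$. Then the clause for $T_{n+1}$ gives $\exists x\,\varphi\in T$.

So $T$ is a truth class containing no null sentence. It omits the negation of every tautology, and hence contains every tautology. ∎

## 5. Proof of Theorem B

Suppose $T$ is a truth class on a nonstandard $M$ and contains no null sentence. Put

$$\sigma_a=\bigvee_{i\le a}\exists x_i\,\neg(x_i=x_i).$$

For standard $a$, this sentence is false. Its components are distinct and have no slots, so $\mu_r(\neg\sigma_a)=2^{-a-1}$. Therefore

$$\sigma_a\in T\iff a\text{ is nonstandard}.\tag{2}$$

We use the separability theorem [AŁ, Theorem 13], which rests on work of Smith: in a nonstandard model of CS⁻, the standard indices of the true members of a coded sequence of sentences form a set in the standard system $\mathrm{SSy}(M)$.

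By (2), for every coded function $g$, the set $\{n\in\omega:g(n)\notin\omega\}$ is in $\mathrm{SSy}(M)$. This is equivalent to $\omega$ being a strong cut [AŁ, Proposition 14]. Since $M$ is recursively saturated [L], it is arithmetically saturated.

Conversely, let $M$ be countable and arithmetically saturated, and put $\mathcal X=\mathrm{SSy}(M)$. We use these standard facts [K, KS]:

- $\mathcal X$ contains $\mathrm{Th}(M)$ and is closed under arithmetical definability.
- $M$ is $\mathcal X$-saturated: the type of every tuple is in $\mathcal X$, and every finitely satisfiable type in $\mathcal X$ over finitely many parameters is realized.
- Elementarily equivalent countable $\mathcal X$-saturated models are isomorphic.

Run the construction of Section 4 from a model of $\mathrm{Th}(M)$ whose elementary diagram is in $\mathcal X$. Nullness is arithmetical in the elementary diagram. The theory in Lemma 5 is therefore arithmetical in the current stage, so the next stage, with its elementary diagram, can be chosen in $\mathcal X$.

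At each step we may also add a constant realizing one prescribed finitely satisfiable type from $\mathcal X$. This does not affect the compactness argument. Since $\mathcal X$ is countable, bookkeeping makes the union $\mathcal X$-saturated, and hence isomorphic to $M$. ∎

**Remark.** Wcisło [W2] states an overspill principle for CT⁻ + PS with regularity: if all standard members of a coded sequence are true, then some initial conjunction of nonstandard length is true. In that setting it follows from the sequential induction proved in Section 7. By (2), it fails in ours. The rank argument in version 1 of [W2] does not apply here. It compares the ranks of two sentences known only to have the same truth value, whereas rank is defined by propositional provability.

## 6. Adding internal induction

The choices in Lemma 4 were arbitrary. We now use structural Ramsey theory to make them definable.

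For a finite relational signature $\Lambda$ containing $<$, let $\mathbb F_\Lambda$ be the Fraïssé limit of all finite $\Lambda$-structures linearly ordered by $<$. We need two standard facts.

**(R1)** The pointwise stabilizer of a finite set in $\operatorname{Aut}(\mathbb F_\Lambda)$ has a fixed point in every nonempty compact Hausdorff space on which it acts continuously. This combines the Ramsey theorem of [NR, AH], the correspondence of [KPT], and preservation under open subgroups [BPT].

**(R2)** For $\Lambda\subseteq\Lambda'$, any $\Lambda'$-expansion of a finite substructure of $\mathbb F_\Lambda$ extends to an expansion of $\mathbb F_\Lambda$ isomorphic to $\mathbb F_{\Lambda'}$. This follows from homogeneity, since the $\Lambda$-reduct of $\mathbb F_{\Lambda'}$ is $\mathbb F_\Lambda$.

### Approximations

Fix $V\models\mathrm{PA}$. When working with the formulas of a model $M$, adjoin a countably infinite set $\Omega$ of fresh constants, called *points*. Formally, take their indices above $M$ in an elementary extension. Permuting the points preserves the probabilities of the sentences $\theta(\bar u)$, for $\theta\in M$ and $\bar u\in\Omega$.

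An **approximation** $s$ over $M$ consists of:

- a finite $C\subseteq M$ and a copy $F$ of some $\mathbb F_\Lambda$ with universe $C\cup\Omega$;
- a $\Lambda$-structure on $(V,<)$, definable in $V$ with parameters;
- an embedding $e$ into this structure of a finite substructure $P$ of $F$, with $C\subseteq P$;
- a positive set $U$ that decides all the sentences $\theta(\bar u)$, contains $\delta_K$ for all finite nonempty $K\subseteq F$, and is invariant under the pointwise stabilizer $G$ of $P$ in $\operatorname{Aut}(F)$.

Say that $\bar z\in F$ *matches* $\bar b\in V$ if $e\cup(\bar z\mapsto\bar b)$ is a partial isomorphism. Every $\bar b$ has a match, unique up to $G$, and matches extend to longer tuples. Define

$$\theta^s=\{\bar b:\theta(\bar z)\in U\text{ for }\bar z\text{ matching }\bar b\}.$$

Membership depends only on the quantifier-free $\Lambda$-type of $\bar b$ over $e(P)$. Hence **$\theta^s$ is definable in $V$**. The map $\theta\mapsto\theta^s$ respects $\neg$ and $\vee$, sends null formulas to $\emptyset$, and turns substitution of $a\in C$ into substitution of $e(a)$.

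Let $N=V^I/\mathcal D$ be an ultrapower, with a representative $(a[i])_{i\in I}$ fixed for each $a\in N$. Let $\mathrm{Sat}_0(p,\bar b)$ be the arithmetical formula saying that $p(\bar b)$ is a true equation. Call $s$ *$i$-correct* at a prime formula $p$ in the following cases:

- $p=\exists y\,\varphi$, and $p^s$ is the projection of $\varphi^s$;
- $p$ is atomic, and $p^s=\{\bar b:V\models\mathrm{Sat}_0(p[i],\bar b)\}$.

For $M\preceq N$, a **system** is a family $(s_i)_{i\in I}$ of approximations over $M$ such that:

- for each $a\in M$, almost all $i$ satisfy $a\in C_i$ and $e_i(a)=a[i]$;
- for each prime formula $p$ of $M$, almost all $s_i$ are $i$-correct at $p$.

We also allow an initial system, corresponding to $O_0$. Here $I$ is a singleton, $N=V$, $C=P=\emptyset$ and $\Lambda=\{<\}$. The "formulas of $M$" are the finite Boolean combinations of equations between variables, and $U$ consists of their true instances.

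**Lemma 6.** *Given a system and a finite $X\subseteq N$, for almost all $i$ there is an approximation $s'$ over $N$ such that:*

- *$X\subseteq C'$, and $e'(a)=a[i]$ for $a\in C'$;*
- *$s'$ is $i$-correct at every prime formula in $X$;*
- *$\theta^{s'}=\theta^{s_i}$ for every formula $\theta$ of $M$.*

*Proof.* **Step 1: choosing $C'$.** For a finite $C'$ with $X\subseteq C'\subseteq N$, let $\Pi$ be the set of instances of prime formulas in $X$ by elements of $C'\cup\Omega$. We arrange:

- (i) two distinct members of $\Pi$ with the same shape differ in a slot where both have entries from $C'\cup\Omega$;
- (ii) each member of $\Pi$ either is *inherited*, meaning equal to $\theta(\bar z)$ with $\theta\in M$ and $\bar z\in C'\cup\Omega$, or is guarded by a finite subset of $C'\cup\Omega$.

For (i), take prime formulas $p,p'\in X$ of the same shape, possibly equal. The condition $p(\bar z)=p'(\bar z')$ is a system of equations, one per slot, in finitely many unknowns. It is equivalent to a finite subsystem: keep the equations between unknowns, up to two equations with distinct constants for each unknown, and one false equation between constants if there is one. Put the constants of this subsystem into $C'$.

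For (ii), note that all instances of $p$ are close to one another. If they are close to no sentence of $M$, then (G1) applies. Otherwise, let them be close to $p_0\in M$, and put

$$D\big(p(0,\dots,0),p_0\big)\cup D\big(p(1,\dots,1),p_0\big)$$

into $C'$. Then $D(p(\bar z),p_0)\subseteq C'\cup\Omega$ for all $\bar z\in C'\cup\Omega$. The instance $p(\bar z)$ is inherited if $t(p(\bar z),p_0)\in M$, and is guarded by (G2) otherwise. For the initial system no guards are needed, since a non-inherited member of $\Pi$ lies outside $O_0$.

**Step 2: choosing $i$.** Up to permutations of $\Omega$, the set $\Pi$ is finite. So a finite set $\Theta$ of prime formulas of $M$ accounts for all its inherited members.

Likewise, up to such permutations there are only finitely many identities $p(\bar z)=p'(\bar z')$ with $p,p'\in X\cup\Theta$ atomic and $\bar z,\bar z'\in C'\cup\Omega$. Each remains an identity when its points are replaced by arbitrary elements of $N$.

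By Łoś's theorem and the definition of a system, almost every $i$ has these properties:

- $a\mapsto a[i]$ is injective on $C'$ and agrees with $e_i$ on $C'\cap M$;
- $s_i$ is $i$-correct at each member of $\Theta$;
- for each of the identities above, $\mathrm{Sat}_0(p[i],\cdot)$ and $\mathrm{Sat}_0(p'[i],\cdot)$ agree on the corresponding tuples, with each $a\in C'$ read as $a[i]$ and the points read as arbitrary elements of $V$.

Fix such an $i$.

**Step 3: transferring $s_i$.** Extend $e_i$ to a finite partial isomorphism $e^+$ whose range contains $a[i]$ for all $a\in C'$. Choose a bijection $\pi:C'\cup\Omega\to F_i$ with $e^+(\pi a)=a[i]$ for $a\in C'$. It fixes $C'\cap M$. Pull back $F_i$ and $e^+$ along $\pi$ to obtain $F'$ and $e'$, and let $P'$ be the domain of $e'$. Put

$$U_0=\{\theta(\bar z):\theta\in M,\ \bar z\in F',\ \theta(\pi\bar z)\in U_i\}.$$

This set is invariant under the stabilizer of $P'$ and contains $\delta_K$ for all finite nonempty $K\subseteq F'$.

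It is also positive. For the initial system this was checked in Section 4. Otherwise, write a finite conjunction from $U_0$ as $\theta(\bar z)$, with $\bar z$ distinct and outside $M$, so that $\theta(\pi\bar z)$ is a conjunction from $U_i$. Then $\theta$ is not null by Lemma 1(a), and $\theta(\bar z)$ is not null by Lemma 1(b).

Any approximation $s'$ extending these data satisfies $\theta^{s'}=\theta^{s_i}$ for all $\theta\in M$.

**Step 4: invariant choices.** Treat the depths $d$ of the prime formulas in $X$ in increasing order, as in Lemma 4. We work with the sentences $\varphi(\bar u)$ for $\varphi\in N$ and $\bar u\in\Omega$. On reaching $d$, we have an invariant $Y\subseteq B_d$ with $U_0\cup Y$ positive.

The extensions of $Y$ within $B_d$ that decide $B_d$ and keep this union positive form a nonempty closed subset of $2^{B_d}$. The stabilizer of $P'$ acts continuously on it. By (R1), replace $Y$ by an invariant such extension. This determines a definable relation $\varphi^{s'}$ for every formula $\varphi$ whose components have depth less than $d$.

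Write each non-inherited member of $\Pi$ of depth $d$ as $q(u_1,\dots,u_k)$, where $u_1<\dots<u_k$ lists its points in the order of $F'$. With a fixed choice of fresh variables this presentation is unique, and only finitely many $q$ occur.

The correctness condition prescribes a definable relation $R_q\subseteq V^k$ for each $q$. For existential $q$, it is a projection of a relation already determined. For atomic $q$, it is given by $\mathrm{Sat}_0$, unambiguously by Step 2.

Add the $R_q$ to the signature. By (R2), expand $F'$ so that $e'$ remains an embedding. Add $q(\bar u)$ to $Y$ if $F'\models R_q(\bar u)$, and add its negation otherwise. When $k=0$, simply use the prescribed truth value.

The set $U_0\cup Y$ remains positive by (i), (ii) and Lemma 3, exactly as in Lemma 4. It is invariant under the new, smaller stabilizer, and the relations already determined do not change.

After the last depth, use (R1) once more to obtain an invariant positive set deciding all the sentences $\varphi(\bar u)$. This defines $s'$.

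To check $i$-correctness at $p\in X$ and a tuple $\bar b$, take $\bar z$ matching $\bar b$. If $p(\bar z)$ is inherited, the clause holds because $s_i$ is $i$-correct on $\Theta$. Otherwise it holds by the definition of $R_q$. ∎

### Proof of Theorem A

Let $J$ be the set of finite subsets of $N$. Choose an ultrafilter on $J$ containing $\{X:a\in X\}$ for each $a\in N$. On $J\times I$, take the ultrafilter $\mathcal D'$ given by "for almost all $X$, for almost all $i$".

Then $N\preceq N'=V^{J\times I}/\mathcal D'$. The approximations of Lemma 6 form a system over $N$, with arbitrary choices at the exceptional indices. Start with the initial system and iterate this step $\omega$ times. Let $N_\infty\succeq V$ be the union of the ultrapowers.

In each system, a formula $\theta$ determines the relation $\prod_i\theta^{s_i}/\mathcal D$. By the last clause of Lemma 6, these relations form an elementary chain as the system is extended. Call the union $\theta^\infty$.

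By Łoś's theorem, the relations $\theta^\infty$ obey Tarski's clauses and commute with substitution of constants. They are empty for null $\theta$. Each structure $(N_\infty,\theta^\infty)$ satisfies full induction, because each $\theta^{s_i}$ is definable in $V$.

Let $T$ be the set of sentences $\sigma$ for which $\sigma^\infty$ holds. Then $\{a:\varphi(a)\in T\}=\varphi^\infty$ for every formula $\varphi(x)$. Thus $T$ is a truth class that satisfies INT and contains no null sentence, so it also satisfies PS. ∎

## 7. Proof of Theorem C

**(1)** For an $L$-formula $\varphi$, let $\varphi^\#$ result from replacing each occurrence of a term $\nu(a)$ by $c_a$. These occurrences are never nested. Substituting a numeral for a variable creates no numeral occurrence other than the substituted ones. Hence

$$\varphi(\nu(a))^\#=\varphi^\#(c_a).$$

The map also preserves values of closed terms, connectives and tautologies. If $T$ is given by Theorem A, then $\{\sigma:\sigma^\#\in T\}$ satisfies CT⁻[ν] + PS + INT.

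**(2)** Work in a model $(M,T)$ of CT⁻[ν] + PS with unary numerals. Write $S^kt$ for $t$ followed by $k$ copies of "$+1$". Then $S^k\underline i$ is literally the term $\underline{i+k}$.

*A correct disjunction.* Fix $c\ge1$ and let $Q(y)$ be the formula $y=\underline c$. For $j\le c$, put

$$\alpha_j(x)=\bigwedge_{k\le c+c!}\big(Q(S^kx)\leftrightarrow Q(S^k\underline j)\big).$$

The sentence $\alpha_i(\underline i)$ is a tautology. For distinct $i,j\le c$, the sentence $\alpha_j(\underline i)$ tautologically implies $Q(\underline n)\leftrightarrow Q(\underline{n+|i-j|})$ whenever $c\le n\le c+c!$. Since $|i-j|$ divides $c!$, it tautologically contradicts the true sentence

$$\beta=Q(\underline c)\wedge\neg Q(\underline{c+c!}).$$

So for any coded sequence of sentences $\psi_0,\dots,\psi_b$ and any $i\le b\le c$,

$$\beta\to\Big(\bigvee_{j\le b}\big(\alpha_j(\underline i)\wedge\psi_j\big)\leftrightarrow\psi_i\Big)$$

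is a tautology. By PS, the sentence

$$\mathrm{Or}(\psi_0,\dots,\psi_b)=\exists x\Big(x\le\underline b\wedge\bigvee_{j\le b}\big(\alpha_j(x)\wedge\psi_j\big)\Big)$$

is true iff some $\psi_i$ is true.

*Sequential induction.* This step is the argument of [CŁW]. Suppose $\varphi_0,\dots,\varphi_c$ is coded, $\varphi_0$ is true, and the truth of each $\varphi_j$ implies that of $\varphi_{j+1}$. Define

$$\psi_0=\varphi_0,\qquad\psi_{j+1}=\varphi_{j+1}\vee\mathrm{Or}(\neg\psi_0,\dots,\neg\psi_j).$$

If $\psi_{j+1}$ were false, then $\psi_0,\dots,\psi_j$ would all be true, while $\varphi_{j+1}$ and hence $\varphi_j$ would be false. Then $j>0$, and the truth of $\psi_j$ would make an earlier $\psi_i$ false, a contradiction. So every $\psi_j$ is true. Every Or-sentence above is therefore false, and every $\varphi_j$ is true.

*Consistency of PA.* This step follows the idea of [WŁ]. Let $\Phi(X,x)$ say that $x$ is a sentence of one of these kinds:

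- a true equation;
- the negation of a sentence outside $X$;
- a disjunction with an immediate disjunct in $X$;
- an existential sentence with a numerical instance in $X$.

Inside $M$, let $\tau_0(x)$ be $x\ne x$, and let $\tau_{n+1}(x)$ be $\Phi(\tau_n,x)$. Here each occurrence of $X(y)$, with $y$ a variable other than $x$, is rendered as $\exists x(x=y\wedge\tau_n(x))$. Put $X_n=\{a:\tau_n(\underline a)\in T\}$.

By finitely many uses of Tarski's clauses, any standard first-order statement about $X_n$ and $X_{n+1}$ is equivalent to the truth of its translation, with numerals for its parameters. In particular, $X_{n+1}=\{a:\Phi(X_n,a)\}$.

Sequential induction on $n$ now shows that $X_n$ and $X_{n+1}$ agree on sentences of depth less than $n$. So $X_n$ satisfies Tarski's clauses for these sentences. Sequential induction also gives full induction in $(M,X_n)$. The usual induction on proofs then excludes any PA-proof of $0=1$ whose formulas have depth less than $n$. Since $n\in M$ is arbitrary, $M\models\mathrm{Con}(\mathrm{PA})$. ∎

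**Scope.** Regularity for terms cannot be added to Theorem A, since it would make $c_a$ and $\underline a$ interchangeable and C(2) would apply. One formulation is not treated here: the one whose quantifier clause ranges over all closed terms, with no regularity axiom.
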